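\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hc}{\mathcal{H}_\infty}

\title{A short proof of the KPZ formula for two-dimensional\\ multiplicative cascade processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jin's formula for the Hausdorff dimension of the image of a Borel set under a two-dimensional signed cascade. The lower bound comes from applying the Cauchy--Schwarz inequality to finite sums. It needs no limiting random measure, and one computation covers both phases of the formula.
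\end{abstract}

\section{Introduction}

The relation of Knizhnik, Polyakov and Zamolodchikov \cite{KPZ} predicts how scaling exponents change when Euclidean geometry is replaced by the random geometry of two-dimensional quantum gravity. Duplantier and Sheffield \cite{DS} proved a version of it for expected box counts. Benjamini and Schramm \cite{BS} proved one for Hausdorff dimension: if $F$ is the distribution function of a dyadic Mandelbrot cascade with a positive weight $W$ of mean $1/2$, then, under moment conditions, $\xi=\dim_H F(K)$ almost surely solves $2^{-\dim_H K}=\E(W^\xi)$. Related results for positive random measures appear in \cite{RV,BJRV,BKNSW}. Jin \cite{Jin} extended the formula to planar curves whose coordinates are signed cascades, and found that it can then have a phase transition.

This paper gives a simpler proof of Jin's theorem, of which we know no earlier proof other than the original. In \cite{BS} and \cite{Jin} the lower bound is obtained by constructing a random measure on $K$. One multiplies a Frostman measure by an auxiliary cascade, bounds its energies for truncated kernels, deduces uniform integrability, passes to a weak limit, and applies the energy criterion. We do not construct this measure. At each generation $n$, two applications of the Cauchy--Schwarz inequality give
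\[
1\le \E(H_n)\,\E(\mathcal E_n),
\]
where $\mathcal E_n$ is a finite sum and $H_n$ converges to the Hausdorff content of the image. It then suffices to bound $\E(\mathcal E_n)$. The inequality $|x|^{-d_1-d_2}\le |x_1|^{-d_1}|x_2|^{-d_2}$ lets us do this for all cases of the theorem at once, without negative moments of oscillations. We also prove in full the density estimate that is needed, which in \cite{Jin} rests on an adaptation of a proof in \cite{Liu}.

Several ingredients are borrowed. The weighting of the Frostman measure, and the use of the randomness in an interval lying between two points, come from \cite{BS}. The covering of rectangles by squares and the use of a joint density come from \cite{Jin}. Our first use of Cauchy--Schwarz is a discrete form of the proof of the energy method in \cite[Section 4.3]{MP}. Lemma \ref{lem:density} is a streamlined form of Liu's argument \cite{Liu}, which has other multivariate versions in \cite{DM,Leckey,ML}. The function $\Phi$ below is an averaged analogue of Falconer's singular value function \cite{Fal}.

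\subsection*{Coding space}

Fix an integer $b\ge2$, put $\A=\{0,\dots,b-1\}$, and let $\A^*$ be the set of finite words over $\A$. A word $w$ has length $|w|$ and prefixes $w|_0,\dots,w|_{|w|}$. It encodes the point $\pi(w)=\sum_i w_ib^{-i}$ and the \emph{closed} interval $I_w=[\pi(w),\pi(w)+b^{-|w|}]$.

\subsection*{Two-dimensional multiplicative cascade processes}

Let $W=(W_1,W_2)$ be a random vector in $\R^2$ such that
\begin{itemize}
\item[(A0)] $\E(W_1)=\E(W_2)=b^{-1}$;
\item[(A1)] $\E(|W_1|^q)\vee\E(|W_2|^q)<b^{-1}$ for some $q\in(1,2]$, fixed from now on;
\item[(A2)] $\E(|W_1|^{-\sigma})\vee\E(|W_2|^{-\sigma})<\infty$ for some $\sigma>2$.
\end{itemize}
Attach independent copies $W(w)$ of $W$ to the words, and put $Q_k(w)=\prod_{i=1}^{|w|}W_k(w|_i)$. We also regard $W(w)$ and $Q(w)=(Q_1(w),Q_2(w))$ as diagonal matrices. By (A2) they are almost surely invertible.

Let $F_{k,n}$ be the continuous function on $[0,1]$ that vanishes at $0$ and is affine with increment $Q_k(w)$ on each $I_w$, $w\in\A^n$. These functions converge uniformly to a limit $F_k$ (see ``Moments control'' below). The cascade process is $F=(F_1,F_2)$.

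\subsection*{Main result}

For real $d_1,d_2,p$ write $\Lambda(d_1,d_2)=\E(|W_1|^{d_1}|W_2|^{d_2})\in(0,\infty]$ and
\[
\phi(p)=\Lambda(p,0)\vee\Lambda(0,p),\qquad
\widetilde\phi(p)=\Lambda(1,p-1)\vee\Lambda(p-1,1).
\]
For $\xi_0\in[0,1]$, let $\xi$ and $\zeta$ be the smallest solutions of $\phi(\xi)=b^{-\xi_0}$ and $\widetilde\phi(\zeta)=b^{-\xi_0}$. We set $\zeta=\infty$ if the second equation has no solution. Let $\xi_*=-\log_b\phi(1)$.

\begin{theorem}[Jin \cite{Jin}]\label{thm}
Assume \textup{(A0)--(A2)}, and let $K\subset[0,1]$ be a Borel set of Hausdorff dimension $\xi_0$. The following hold almost surely.
\begin{itemize}
\item[\textup{(i)}] If $\Pb(W_1=W_2)<1$, then $\dim_HF(K)=\xi\wedge\zeta$. This equals $\xi$ for $\xi_0\le\xi_*$ and $\zeta$ for $\xi_0>\xi_*$.
\item[\textup{(ii)}] If $\Pb(W_1=W_2)=1$, then $\dim_HF(K)=\xi\wedge1$. This equals $\xi$ for $\xi_0\le\xi_*$ and $1$ for $\xi_0>\xi_*$.
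\end{itemize}
\end{theorem}

\begin{example}\label{ex}
Let $W_2=b^{-1}$ and let $W_1$ be nonconstant. Then $F_2(t)=t$, so $F(K)$ is the graph of $F_1$ over $K$ with the axes exchanged. Jensen's inequality gives $\widetilde\phi(p)=b^{1-p}\E|W_1|$ for $p\in[1,2]$. Hence this graph has dimension $1+\xi_0-\xi_*$ when $\xi_0>\xi_*$.
\end{example}

\begin{remark}
In Example \ref{ex} the variable $F_2(1)$ has no density, and \cite[Lemma 2]{Jin} does not hold as stated. The proof below includes such weights. It uses (A2) only with the exponent $2$.
\end{remark}

Before the proof we collect the standard facts that it uses.

\subsection*{Hausdorff dimension}

Write $|U|$ for the diameter of a set $U$. For $d>0$, the Hausdorff content $\Hc^d(E)$ is the infimum of $\sum_i|U_i|^d$ over countable covers of $E$. When $E$ is compact, finite open covers suffice. The content is countably subadditive, invertible affine maps preserve its null sets, and $\dim_HE=\inf\{d:\Hc^d(E)=0\}$.

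We use Frostman's lemma \cite[Theorem 8.8]{Mat} in the following form. If $K\subset[0,1]$ is Borel and $0<\alpha<\dim_HK$, there are a probability measure $\nu$, with compact support contained in $K$, and a constant $c_0$ such that
\begin{equation}\label{frostman}
\nu(I)\le c_0|I|^\alpha\qquad\text{for every interval }I.
\end{equation}

\subsection*{Stationary self-similarity}

Let $F^{[w]}$ be the process built from the weights $W(wv)$, $|v|\ge1$. It has the law of $F$ and is independent of
\[
\mathcal G_w=\sigma\bigl(W(v): v\text{ is not a proper extension of }w\bigr).
\]
The construction gives
\begin{equation}\label{self}
F\bigl(\pi(w)+b^{-|w|}t\bigr)=F(\pi(w))+Q(w)F^{[w]}(t),\qquad t\in[0,1].
\end{equation}
Put $Z(w)=F^{[w]}(1)$ and $X(w)=|F^{[w]}([0,1])|$, omitting $w$ when it is the empty word. Then
\begin{equation}\label{fixed}
Z=\sum_{j\in\A}W(j)Z(j),
\end{equation}
and the $2b$ random vectors $W(j)$, $Z(j)$ are independent.

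\subsection*{Moments control}

By \cite[Theorem 2.1]{BJM}, $F_{k,n}$ converges uniformly, almost surely and in $L^q$. We recall the reason. The difference $F_{k,n+1}-F_{k,n}$ has increment $Q_k(w)(W_k(wj)-b^{-1})$ on $I_{wj}$, for $w\in\A^n$ and $j\in\A$. Given the first $n$ generations, these increments are independent and centered. The inequalities of Doob and von Bahr--Esseen \cite{vBE} therefore give
$\E\|F_{k,n+1}-F_{k,n}\|_\infty^q\le C(b\,\E|W_k|^q)^n$, which decays geometrically. In particular,
\begin{equation}\label{moments}
\E(X^q)<\infty\qquad\text{and}\qquad \E(Z_1)=\E(Z_2)=1.
\end{equation}

\section{Proof of Theorem \ref{thm}}

\subsection{Upper bound estimate}

Put $D=\xi\wedge\zeta$. Let $\Phi=\phi$ on $[0,1]$ and $\Phi=\widetilde\phi$ on $[1,q]$.

\begin{lemma}\label{lem:convex}
If $\xi_0\le\xi_*$, then $D=\xi\in[0,1]$. If $\xi_0>\xi_*$, then $D=\zeta\in(1,q)$. In both cases $\Phi>b^{-\xi_0}$ on $[0,D)$ and $\Phi<b^{-\xi_0}$ on $(D,q]$.
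\end{lemma}

\begin{proof}
The function $\Lambda$ is convex, and it is finite and continuous on $\{d_1,d_2\ge0,\ d_1+d_2\le q\}$. For $p\le1$ the segment from $(p,0)$ to $(0,p)$ lies in the segment from $(1,p-1)$ to $(p-1,1)$. For $p\ge1$ the inclusion is reversed. Thus $\phi\le\widetilde\phi$ on $(-\infty,1]$ and $\widetilde\phi\le\phi$ on $[1,\infty)$, so $\Phi=\phi\wedge\widetilde\phi$.

Let $c=b^{-\xi_0}$, so that $\phi(0)\ge c>\phi(q)\ge\widetilde\phi(q)$. A convex function that equals $c$ at some $p_0<q$, and is smaller at $q$, exceeds $c$ on $(-\infty,p_0)$ and is below $c$ on $(p_0,q]$. By the intermediate value theorem this applies to $\phi$, with $p_0=\xi\in[0,q)$.

If $\xi_0\le\xi_*$, then $\phi(1)\le c$ and $\xi\le1$. Hence $\widetilde\phi\ge\phi>c$ on $(-\infty,\xi)$, and $\zeta\ge\xi$. If $\xi_0>\xi_*$, then $\widetilde\phi(1)>c$, so the same observation applies to $\widetilde\phi$, with $p_0=\zeta\in(1,q)$. Here $\phi(\zeta)\ge c$ gives $\zeta\le\xi$. In either case both functions exceed $c$ on $[0,D)$, and one of them is below $c$ on $(D,q]$.
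\end{proof}

Fix $d\in(D,q]$ and write $\Phi(d)=b^{-\alpha}$, so that $\alpha>\xi_0$. Put $d_1=d\wedge1$ and $d_2=d-d_1$. A rectangle with sides $a_1\ge a_2>0$ has $d$-dimensional content at most $4a_1^{d_1}a_2^{d_2}$: cover it by itself if $d\le1$, and by at most $2a_1/a_2$ squares of side $a_2$ if $d>1$. By \eqref{self}, $F(I_w)$ lies in a rectangle with sides $|Q_k(w)|X(w)$, $k=1,2$. Therefore
\[
\Hc^d(F(I_w))\le Y(w):=4X(w)^d\bigl(|Q_1(w)|^{d_1}|Q_2(w)|^{d_2}+|Q_1(w)|^{d_2}|Q_2(w)|^{d_1}\bigr),
\]
and independence gives $\E Y(w)\le8\,\E(X^d)|I_w|^\alpha$.

Since $\alpha>\xi_0$, the set $K$ has covers by intervals $I_w$ with $\sum|I_w|^\alpha$ arbitrarily small. So $\Hc^d(F(K))$ is bounded by random variables of arbitrarily small mean, and it vanishes almost surely. Letting $d\downarrow D$ gives $\dim_HF(K)\le D$. In case (ii) we have $\widetilde\phi=\phi$, so $D=\xi$, and $F(K)$ lies on a line. This gives the bound $\xi\wedge1$.

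\subsection{Lower bound estimate}

We may assume $\xi_0>0$, since otherwise $D=0$. Fix $d_1,d_2\in[0,1)$, with $d_2=0$ in case (ii), such that
\[
d:=d_1+d_2\in(0,q]\qquad\text{and}\qquad\rho:=\Lambda(d_1,d_2)>b^{-\xi_0}.
\]
We shall prove that $\dim_HF(K)\ge d$ almost surely. This suffices. Indeed, let $0<p<D$, with $p<1$ in case (ii). By Lemma \ref{lem:convex}, $\Lambda$ exceeds $b^{-\xi_0}$ at $(p\wedge1,(p-1)^+)$ or at the reversed pair, and in case (ii) at both. By continuity we may take for $(d_1,d_2)$ such a pair multiplied by any factor close enough to $1$ from below.

Choose $\alpha\in(0,\xi_0)$ with $\rho b^\alpha>1$. Take $\nu$ as in \eqref{frostman}, with support $K_0\subset K$, and let $T_n=\{u\in\A^n:\nu(I_u)>0\}$. The intervals $I_u$, $u\in T_n$, cover $K_0$, and each of them meets $K_0$. Put
\[
g(w)=|W_1(w)|^{d_1}|W_2(w)|^{d_2},\qquad G(w)=\prod_{i=1}^{|w|}g(w|_i),\qquad
\mu(u)=\rho^{-|u|}G(u)\,\nu(I_u).
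\]
As $\nu$ has no atoms, $M_n=\sum_{u\in T_n}\mu(u)$ has mean $1$. For $S\subset T_n$ let $\delta(S)$ be the diameter of $\bigcup_{u\in S}F(I_u)$, and define
\[
\mathcal E_n=\sum_{u,v\in T_n}\frac{\mu(u)\mu(v)}{\delta(\{u,v\})^d},\qquad
H_n=\min_{\mathcal P}\sum_{S\in\mathcal P}\delta(S)^d,
\]
where $\mathcal P$ ranges over the partitions of $T_n$.

\begin{proposition}\label{prop}
$\sup_{n\ge1}\E(\mathcal E_n)<\infty$.
\end{proposition}

Assume this for now. In particular $\delta(S)>0$ almost surely for nonempty $S$. Let $\mathcal P$ attain the minimum in $H_n$. Since $\delta(S)\ge\delta(\{u,v\})$ for $u,v\in S$, the Cauchy--Schwarz inequality gives
\[
M_n^2\le\Bigl(\sum_{S\in\mathcal P}\delta(S)^d\Bigr)
\Bigl(\sum_{S\in\mathcal P}\delta(S)^{-d}\Bigl(\sum_{u\in S}\mu(u)\Bigr)^2\Bigr)\le H_n\mathcal E_n.
\]
A second application gives
\begin{equation}\label{key}
1=(\E M_n)^2\le\bigl(\E\sqrt{H_n\mathcal E_n}\bigr)^2\le\E(H_n)\,\E(\mathcal E_n).
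\end{equation}

Next, $H_n$ converges to $H=\Hc^d(F(K_0))$. Clearly $H_n\ge H$. Conversely, let $(U_i)$ be a finite open cover of $F(K_0)$. By compactness and continuity, for large $n$ each $F(I_u)$, $u\in T_n$, lies in some $U_i$. Grouping the words accordingly gives $H_n\le\sum_i|U_i|^d$.

The partition with one block shows that $H_n\le X^d$, which is integrable by \eqref{moments}. Dominated convergence, \eqref{key} and Proposition \ref{prop} now give $\E(H)>0$.

Finally, fix $n$. By \eqref{self}, $F(K_0)$ is a finite union of invertible affine images of the sets $F^{[w]}(K_w)$, $w\in\A^n$, where $K_w=b^n\bigl((K_0\cap I_w)-\pi(w)\bigr)$. Thus $H>0$ if and only if one of these sets has positive content, a condition that does not involve the first $n$ generations. By Kolmogorov's zero--one law, $H>0$ almost surely. Hence $\dim_HF(K)\ge d$ almost surely.

\subsection{Proof of Proposition \ref{prop}}

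We use the following estimate, proved in Section \ref{sec:last}.

\begin{lemma}\label{lem:cond}
There is a constant $C$ such that, for all $b$-adic points $s<t$ of $[0,1]$ and all words $w$ with $I_w\subset[s,t]$,
\[
\E\bigl(|F(t)-F(s)|^{-d}\bigm|\mathcal G_w\bigr)\le C/G(w).
\]
\end{lemma}

Let $u,v\in T_n$, and let $[s,t]$ be the convex hull of $I_u\cup I_v$. Then $\delta(\{u,v\})\ge|F(t)-F(s)|$. Let $j=j(u,v)\le n$ be the largest index for which $I_{u|_j}$ and $I_{v|_j}$ intersect. We choose a word $w$ as follows.

If $j=n$, take $w=u$. Then $\E(G(u)G(v)/G(w))=\rho^n=\rho^{2n-j}$.

If $j<n$, the intervals $I_{u|_{j+1}}$ and $I_{v|_{j+1}}$ are disjoint. Take $w\in\A^{j+1}$ with $I_w$ between them. Since $I_{u|_j}\cup I_{v|_j}$ is an interval, $w|_j$ equals $u|_j$ or $v|_j$. By symmetry suppose $w|_j=u|_j$. Then
\[
\frac{G(u)G(v)}{G(w)}=\frac1{g(w)}\prod_{i=j+1}^ng(u|_i)\prod_{i=1}^ng(v|_i).
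\]
The words on the right are distinct, so the expectation is $\Lambda(-d_1,-d_2)\rho^{2n-j}$. This is finite by (A2).

In both cases $I_w\subset[s,t]$, and $G(u)G(v)$ is $\mathcal G_w$-measurable. Lemma \ref{lem:cond} therefore gives
\[
\E\Bigl(\frac{\mu(u)\mu(v)}{\delta(\{u,v\})^d}\Bigr)\le C'\rho^{-j}\nu(I_u)\nu(I_v),
\]
with $C'$ independent of $n,u,v$. For fixed $u$ and $j$, the intervals $I_v$ with $j(u,v)=j$ lie in three intervals of length $b^{-j}$. Summing and using \eqref{frostman},
\[
\E(\mathcal E_n)\le3c_0C'\sum_{j\ge0}(\rho b^\alpha)^{-j}<\infty.\qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:cond}}\label{sec:last}

\begin{lemma}\label{lem:density}
Let $J\subset\{1,2\}$ be nonempty, and suppose that no $W_k$, $k\in J$, is almost surely constant. If $J=\{1,2\}$, suppose also that $\Pb(W_1=W_2)<1$. Then $(Z_k)_{k\in J}$ has a bounded density.
\end{lemma}

\begin{proof}
Keep only the coordinates in $J$, still writing $W$ and $Z$, and let $f(x)=|\E e^{ix\cdot Z}|$ for $x\in\R^J$. By Fourier inversion it suffices to show that $f$ is integrable. From \eqref{fixed},
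\begin{equation}\label{ineq}
f(x)\le\bigl(\E f(Wx)\bigr)^b\le\bigl(\E f(Wx)\bigr)^2.
\end{equation}

\emph{Step 1: there is $r>0$ such that $f(x)<1$ for $0<|x|\le r$.}
Let $V$ be the linear space of vectors $e$ for which $e\cdot Z$ is almost surely constant. We first show that $V=\{0\}$, using the fact that a sum of independent variables is constant only if each term is. If $Z_k$ were constant, it would equal $1$ by \eqref{moments}. Then \eqref{fixed} would give $\sum_jW_k(j)=1$, making $W_k$ constant. So $V$ contains no coordinate axis, which settles the case $|J|=1$.

Suppose $J=\{1,2\}$ and $0\ne e\in V$, so that $e_1e_2\ne0$. By \eqref{fixed}, $(W(0)e)\cdot Z(0)$ is constant, and by Fubini's theorem $We\in V$ almost surely. When $W_1\ne W_2$, the vectors $e$ and $We$ span $\R^2$. Thus $V=\R^2$, a contradiction.

Now suppose that $f(x_n)=1$ for nonzero $x_n\to0$. We may assume $x_n/|x_n|\to e$. If $Z'$ is an independent copy of $Z$, then almost surely $x_n\cdot(Z-Z')\in2\pi\mathbb Z$ for all $n$. This sequence tends to $0$, so it eventually vanishes. Hence $e\cdot(Z-Z')=0$ and $e\in V$, which is impossible.

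\emph{Step 2: $\sup_{|x|\ge r}f(x)<1$.}
Let $A$ be a product of three independent copies of $W$. Applying $f(y)\le\E f(Wy)$ twice inside \eqref{ineq} gives $f(x)\le(\E f(Ax))^2$. By (A1), $\Pb(|A_k|>1)\le\E|A_k|^q<1/8$, and by (A2), $A_k\ne0$ almost surely. So there is $\eta\in(0,1)$ such that
\[
\Pb\bigl(\eta\le|A_k|\le1\text{ for all }k\in J\bigr)\ge3/4.
\]
By Step 1, choose $\varepsilon\in(0,1/2)$ with $f(y)<1-\varepsilon$ for $\eta r\le|y|\le r$. Suppose that $f(x)\ge1-\varepsilon$ for some $|x|\ge r$, and take such an $x$ of least norm. By continuity, $f(y)\le1-\varepsilon$ for $\eta r\le|y|\le|x|$. The point $Ax$ lies in this annulus with probability at least $3/4$. Hence
\[
1-\varepsilon\le f(x)\le(1-3\varepsilon/4)^2<1-\varepsilon,
\]
a contradiction.

\emph{Step 3: $f$ is integrable.}
Put $\psi(t)=\sup_{|x|\ge t}f(x)$ and $m=1\wedge\min_{k\in J}|W_k|$. By (A2), $\kappa=\E(m^{-2})$ is finite. Since $|Wx|\ge m|x|$, \eqref{ineq} gives $\psi(t)\le(\E\psi(mt))^2$. The limit $\ell$ of $\psi$ at infinity thus satisfies $\ell\le\ell^2$, and $\ell<1$ by Step 2. So $\ell=0$.

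Choose $T$ such that $\E\psi(mt)\le1/(2\kappa)$ for $t\ge T$. For these $t$ we have $\psi(t)\le\E\psi(mt)/(2\kappa)$. The finite quantities $L(R)=\int_0^Rt\psi(t)\,dt$ therefore satisfy
\[
L(R)\le\frac{T^2}2+\frac1{2\kappa}\E\bigl(m^{-2}L(mR)\bigr)\le\frac{T^2}2+\frac{L(R)}2.
\]
Hence $\int_0^\infty t\psi(t)\,dt\le T^2$. As $f\le1$ and $|J|\le2$, it follows that $f$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
The part of $[s,t]$ outside $I_w$ is covered exactly by finitely many intervals $I_v$, where $|v|\ge|w|$ and $v|_{|w|}\ne w$. Their increments $Q(v)Z(v)$ are $\mathcal G_w$-measurable. Thus $F(t)-F(s)=Q(w)(Z(w)+B)$ for a $\mathcal G_w$-measurable vector $B$. Bounding the norm below by each coordinate gives
\[
|F(t)-F(s)|^{-d}\le\frac1{G(w)}\prod_{k:\,d_k>0}|Z_k(w)+B_k|^{-d_k}.
\]
If $W_k$ is constant, then $W_k=b^{-1}$ and $F_k$ is the identity. In that case $Z_k(w)+B_k=b^{|w|}(t-s)\ge1$, and the factor can be dropped.

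Let $J$ be the set of remaining indices. Since $d_2=0$ in case (ii), Lemma \ref{lem:density} applies to every nonempty subset of $J$. Write $|z|^{-d_k}\le1+h_k(z)$, where $h_k(z)=|z|^{-d_k}\mathbf 1_{\{|z|\le1\}}$ is integrable because $d_k<1$. Expand the product $\prod_{k\in J}\bigl(1+h_k(Z_k(w)+B_k)\bigr)$. As $Z(w)$ is independent of $\mathcal G_w$, the term indexed by a nonempty $J'\subset J$ has conditional expectation at most $\prod_{k\in J'}\|h_k\|_1$ times the supremum of the density of $(Z_k)_{k\in J'}$. These bounds do not depend on $s$, $t$ or $w$. This proves the lemma, and with it Theorem \ref{thm}.
\end{proof}

\end{document}
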